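\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Interpolating vector fields for near identity maps\\
and a binomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gelfreich and Vieiro proved that the interpolating vector field of a near
identity map approximates the autonomous part of an averaged suspension.
We give a short proof of this theorem, based on an identity which writes the
error as the mean of a finite difference. The proof needs no interpolation
theory and no derivatives of the non-autonomous term. Applying the theorem to
the flow of the interpolating vector field itself, we show that this flow
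approximates the map, without constructing a suspension or a formal series.
We also recover the exponentially small bounds for analytic maps.
\end{abstract}

\section{Introduction}\label{Sec:Introduction}

A map close to the identity behaves much like a short step along an autonomous
flow. This fact underlies both the backward error analysis of numerical
integrators and the study of rapidly forced systems. There are two classical
ways to find the flow. One can match power series in the small
parameter~\cite{Tak74}. One can also represent the map by a time-periodic vector
field, called a suspension, and remove the dependence on time by averaging. For
analytic maps the remainder can be made exponentially small~\cite{Nei84}.

Gelfreich and Vieiro~\cite{GV18} showed that the result of averaging can be read
from a short segment of an orbit, with the help of an {\em interpolating vector
field}. Finite differences of this kind also appear in the stroboscopic method
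of numerical integration~\cite{CCMS}. The main theorem of~\cite{GV18} states that
the interpolating vector field $X_n$ is $O(\epsilon^{2n})$-close to the
autonomous part of any suspension whose non-autonomous part is
$O(\epsilon^{2n})$. Its proof takes the remainder formula of Lagrange
interpolation, differentiates it at a node, and bounds $2n+1$ time derivatives of
a solution of the non-autonomous equation. The approximation of the map by the
flow of $X_n$ is then obtained from averaging theory. In~\cite{GV24,GV26} the
same authors reach this approximation by another route. They construct a formal
vector field recursively, expand its flow in Taylor series, use the exactness of
interpolation on polynomials, and compare the orbits of that flow with those of
the map.

In this paper we give a more direct proof. Up to sign and a common factor, the
weights in $X_n$ are binomial coefficients divided by their distance from the
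central index. An integration supplies this divisor, so the error is
{\em exactly} the mean of a finite difference of order $2n$, and each
differencing gains a factor $\epsilon$. The proof of the theorem uses only the
binomial theorem, the chain rule and the fundamental theorem of calculus. The
solution is differentiated once, and no auxiliary flow is introduced. The
approximation of the map follows because every autonomous vector field is a
suspension of its own time-$\epsilon$ map.

The results are due to Gelfreich and Vieiro, apart from weaker hypotheses and the
values of the constants. Some of our tools also have predecessors. Means of central
differences normalised by the middle binomial coefficient are familiar in
approximation theory~\cite{Kry05,FKS09}, and our identity is such a decomposition
applied to the velocity of a curve. Looking at the first non-zero term in the
difference between a map and a flow is standard in backward error
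analysis~\cite{Rei99}. The device of freezing the map and applying the Schwarz
lemma in an artificial parameter is taken from~\cite{GV24}.

\medskip

Let us fix the notation. Let $D\subset\mathbb R^m$ be open and let
$$
F_\epsilon(x)=x+\epsilon\,G_\epsilon(x),\qquad x\in D,\quad |\epsilon|<\epsilon_0,
$$
be a near identity family. We write $x_k=F_\epsilon^k(x)$, where negative iterates
use the branch of the inverse which is close to the identity. For $n\ge1$ and
$\epsilon\ne0$ the interpolating vector field is
\begin{equation}\label{Eq:Xn}
X_n(x,\epsilon)=\epsilon^{-1}\sum_{k=1}^n p_{nk}\,(x_k-x_{-k}),
\qquad
p_{nk}=\frac{(-1)^{k+1}}{k}\binom{2n}{n+k}\bigg/\binom{2n}{n}.
\end{equation}
A {\em suspension} of $F_\epsilon$ is a continuous vector field
$Y(\tau,x,\epsilon)$ on $D$, of period one in $\tau$, such that the solutions of
\begin{equation}\label{Eq:susp}
\xi'=\epsilon\,Y(\tau,\xi,\epsilon),\qquad \xi(0)=x,
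\end{equation}
satisfy $\xi(1)=F_\epsilon(x)$. By periodicity, $\xi(k)=x_k$ as long as the
solution stays in $D$. We denote the flow of an autonomous vector field $X$ by
$\Phi^t_X$, and we use the Euclidean norm for vectors and the operator norm for
matrices.

All proofs are in Section~\ref{Se:teo}. The identity is derived in
Section~\ref{Se:identity} and the main theorem is proved in
Section~\ref{Se:main}. The remaining two subsections contain its consequences:
the approximation of the map by a flow in Section~\ref{Se:flow}, and the
exponentially small bounds in Section~\ref{Se:analytic}.

\section{Accuracy of interpolating vector fields}\label{Se:teo}

\subsection{Central differences}\label{Se:identity}

For $0\le s\le1$ let $\delta_sh(\tau)=h(\tau+s/2)-h(\tau-s/2)$. This operator
commutes with differentiation and shortens the interval of definition by $s/2$ at
each end. Writing $\|\cdot\|$ for the supremum of a function over its interval of
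definition, we have
\begin{equation}\label{Eq:delta}
\|\delta_sh\|\le2\|h\|,\qquad \|\delta_sh\|\le\|h'\|,
\end{equation}
the second bound being valid for $h\in\mathcal C^1$. Let
$c_n=(-1)^n\big/\binom{2n}{n}$.

\begin{lemma}\label{Le:identity}
Every $\mathcal C^1$ curve $\gamma:[-n,n]\to\mathbb R^m$ satisfies
\begin{equation}\label{Eq:identity}
\gamma'(0)-\sum_{k=1}^np_{nk}\bigl(\gamma(k)-\gamma(-k)\bigr)
=c_n\int_0^1(\delta_s^{2n}\gamma')(0)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
By the binomial theorem,
$$
c_n(\delta_s^{2n}\gamma')(0)
=c_n\sum_{k=-n}^n(-1)^{n+k}\binom{2n}{n+k}\gamma'(ks)
=\gamma'(0)-\sum_{k=1}^np_{nk}\frac{d}{ds}\bigl(\gamma(ks)-\gamma(-ks)\bigr).
$$
Integrate from $s=0$ to $s=1$.
\end{proof}

\begin{remark}
If $\gamma$ is a polynomial of degree at most $2n$, the right-hand side of
\eqref{Eq:identity} vanishes, as $\delta_s$ lowers the degree. Hence
\eqref{Eq:Xn} is the velocity at $t=0$ of the polynomial curve passing through
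$x_k$ at $t=k\epsilon$, $|k|\le n$, which is how $X_n$ is introduced
in~\cite{GV18}. The choice $\gamma(\tau)=\tau$ gives
\begin{equation}\label{Eq:sum}
\sum_{k=1}^n2k\,p_{nk}=1.
\end{equation}
\end{remark}

\subsection{Comparison with a suspension}\label{Se:main}

\begin{theorem}\label{Thm:main}
Let $n\ge1$ and suppose that $F_\epsilon$ has a suspension
$$
Y(\tau,x,\epsilon)=A(x,\epsilon)+\epsilon^{2n}B(\tau,x,\epsilon),
$$
where the $\mathcal C^{2n}$ norm of $A$ in $x$ and the supremum norm of $B$ are
bounded uniformly in $\epsilon$. Then there is a constant $C_n$ such that
$$
|A(x,\epsilon)-X_n(x,\epsilon)|\le C_n\epsilon^{2n}
$$
whenever the solution of \eqref{Eq:susp} stays in $D$ for $|\tau|\le n$.
In particular, the bound holds on every compact $D_0\subset D$ as soon as
$n|\epsilon|\sup|Y|<\operatorname{dist}(D_0,\partial D)$.
\end{theorem}

\begin{proof}
Fix $x$ and $\epsilon$, and write $\xi'=\epsilon\bigl(A(\xi)+b(\tau)\bigr)$ on
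$[-n,n]$, where $\|b\|\le\beta:=\sup|Y-A|=O(\epsilon^{2n})$. Let $u_0=A$ and
$u_{j+1}=Du_j\,A$ be the successive derivatives of $A$ along itself, and put
$g_j=u_j\circ\xi$. The quantities $K_j=\sup_D|Du_j|$, $j<2n$, and
$\sup_D|u_{2n}|$ are bounded uniformly in $\epsilon$.

Since $\xi(k)=x_k$, Lemma~\ref{Le:identity} applied to $\xi$ gives, after division
by $\epsilon$,
\begin{equation}\label{Eq:error}
A(x,\epsilon)-X_n(x,\epsilon)=-b(0)+c_n\int_0^1\delta_s^{2n}(g_0+b)(0)\,ds .
\end{equation}
By the chain rule, $g_j'=\epsilon g_{j+1}+\epsilon Du_j(\xi)\,b$ for $j<2n$. So
\eqref{Eq:delta} implies
$$
\|\delta_s^{2n-j}g_j\|\le\|\delta_s^{2n-j-1}g_j'\|
\le|\epsilon|\,\|\delta_s^{2n-j-1}g_{j+1}\|+4^n|\epsilon|K_j\beta .
$$
Using this for $j=0,\dots,2n-1$ in turn, together with
$\|\delta_s^{2n}b\|\le4^n\beta$, we get from \eqref{Eq:error}
\begin{equation}\label{Eq:explicit}
|A(x,\epsilon)-X_n(x,\epsilon)|\le|c_n|\,\epsilon^{2n}\sup_D|u_{2n}|+\beta
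+4^n|c_n|\,\beta\Bigl(1+\sum_{j=0}^{2n-1}|\epsilon|^{j+1}K_j\Bigr).
\end{equation}
Every term on the right is $O(\epsilon^{2n})$.
\end{proof}

\begin{remark}
This is Theorem~2.10 of the arXiv version of~\cite{GV18}, where $B$ is also
required to be bounded in $\mathcal C^{2n}$. The supremum in that statement is
printed over $D$, while its proof concerns $D_0$ and small $\epsilon$. Our $C_n$
does not depend on $D_0$, so the bound holds on all of $D$ if solutions do not
leave $D$.
\end{remark}

\subsection{Approximation of the map by a flow}\label{Se:flow}

The next statement contains Corollary~2.11 of~\cite{GV18}. Indeed, if
$F_\epsilon(x)$ is $\mathcal C^{2n+1}$ in $(x,\epsilon)$, then
$G_\epsilon=\int_0^1(\partial_\epsilon F)_{s\epsilon}\,ds$ satisfies its
hypothesis for small $\epsilon$.

\begin{corollary}\label{Co:flow}
Let $D_0\subset D$ be compact, and let $G_\epsilon$ be bounded in
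$\mathcal C^{2n}$, uniformly in $\epsilon$, on a neighbourhood of $D_0$. Then for
small $\epsilon$ the vector field $X_n$ is uniformly bounded on $D_0$ and
$$
F_\epsilon(x)=\Phi^\epsilon_{X_n}(x)+O(|\epsilon|^{2n+1})
$$
uniformly in $x\in D_0$.
\end{corollary}

\begin{proof}
Replace $D$ by that neighbourhood, freeze $G=G_\epsilon$, and consider
$f(x)=x+\mu G(x)$ with a new parameter $\mu$. Let $x_j=f^j(x)$. The interpolating
vector field of $f$ is
\begin{equation}\label{Eq:Xmu}
X(x,\mu)=\sum_{k=1}^np_{nk}\sum_{j=-k}^{k-1}G(x_j),
\end{equation}
and its time-$\mu$ map is $\tilde f(x)=x+\mu\tilde G(x,\mu)$, where
$\tilde G(x,\mu)=\int_0^1X(\Phi_X^{s\mu}(x),\mu)\,ds$. By the inverse function
theorem and the smooth dependence of solutions on data, $X$ and $\tilde G$ are
$\mathcal C^{2n}$ in $(x,\mu)$ near $D\times\{0\}$. Near $D_0$, their
$\mathcal C^{2n}$ norms and the admissible range of $\mu$ are controlled by the
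$\mathcal C^{2n}$ norm of $G$, hence uniformly in $\epsilon$. So it is enough to
show that $\partial_\mu^l(G-\tilde G)=0$ at $\mu=0$ for all $l<2n$. Taylor's
formula then gives $f-\tilde f=O(|\mu|^{2n+1})$, and we set $\mu=\epsilon$.

Suppose that $l<2n$ is the first order for which this fails somewhere in $D$. Then
$G-\tilde G=\mu^lR$, where $R$ is continuous and $R(x,0)\ne0$ for some $x$. For
this $x$ put $\tilde x_j=\tilde f^j(x)$ and $d_j=x_j-\tilde x_j$. We have $d_0=0$
and
$$
d_{j+1}-d_j=\mu\bigl(G(x_j)-G(\tilde x_j)\bigr)+\mu^{l+1}R(\tilde x_j,\mu).
$$
The first term on the right is $O(|\mu d_j|)$, and $\tilde x_j\to x$ as
$\mu\to0$. Induction in both directions gives
$d_j=j\mu^{l+1}R(x,0)+o(\mu^{l+1})$ for $|j|\le n$. By \eqref{Eq:Xn} and
\eqref{Eq:sum}, the interpolating vector field $\tilde X$ of $\tilde f$ therefore
satisfies
$$
X(x,\mu)-\tilde X(x,\mu)=\mu^lR(x,0)+o(\mu^l).
$$
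But $X$ is an autonomous suspension of $\tilde f$. Theorem~\ref{Thm:main}, applied
with $B=0$ on a small ball around $x$, shows that the left-hand side is
$O(\mu^{2n})$. This is a contradiction.
\end{proof}

\subsection{Analytic maps}\label{Se:analytic}

For analytic maps one can let $n$ grow like $|\epsilon|^{-1}$. The inequality
\eqref{Eq:explicit} involves the non-autonomous part only through $\beta$, so it
covers this case too.

\begin{corollary}\label{Co:analyticA}
Let $Y$ be a suspension of $F_\epsilon$ with $|Y-A|\le\beta$, where $A$ is
autonomous, and is analytic with $|A|\le a$ in the complex $\rho$-neighbourhood of
$D$. Let $D_0\subset D$ be compact. If $4na|\epsilon|\le\rho$ and
$n|\epsilon|(a+\beta)<\operatorname{dist}(D_0,\partial D)$, then on $D_0$
$$
|A-X_n|\le4^{-n}a+(4n+3)\beta .
$$
\end{corollary}

\begin{proof}
Successive Cauchy estimates, each reducing the neighbourhood by $\rho/2n$, give
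$K_j\le(2na/\rho)^{j+1}$ for $j<2n$. Thus $|\epsilon|^{j+1}K_j\le2^{-j-1}$ and
$\epsilon^{2n}\sup_D|u_{2n}|\le4^{-n}a$. Also $4^n|c_n|\le2n+1$, because
$\binom{2n}{n}$ is the largest of $2n+1$ numbers with sum $4^n$. Substitute these
bounds into \eqref{Eq:explicit}.
\end{proof}

If $\beta=O(e^{-c/|\epsilon|})$, as for the suspension of~\cite{Nei84}, the choice
$n=\lfloor r/|\epsilon|\rfloor$ with a small $r>0$ makes $A-X_n$ exponentially
small, in agreement with~\cite{GV18}.

The exponentially accurate approximation of the map does not need that
suspension. We follow the method of~\cite{GV24}. For the symmetric weights one
step can be dropped: the inequality $k|p_{nk}|\le1$ bounds the vector field
directly, so no preliminary estimates of finite differences are required. Let
$U_r$ be the open complex $r$-neighbourhood of a compact set $D_0\subset D$.

\begin{corollary}\label{Co:analyticF}
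Suppose that $U_{4\rho}\cap\mathbb R^m\subset D$ and that $G_\epsilon$ is analytic
with $|G_\epsilon|\le M$ in $U_{4\rho}$. If $2nM|\epsilon|<\rho$, then on $D_0$
$$
|F_\epsilon-\Phi^\epsilon_{X_n}|\le2\rho\left(\frac{2nM|\epsilon|}{\rho}\right)^{2n+1}.
$$
For $n=\lfloor\rho/(2eM|\epsilon|)\rfloor\ge1$ the right-hand side is at most
$2e\rho\exp\bigl(-\rho/(eM|\epsilon|)\bigr)$.
\end{corollary}

\begin{proof}
Take $G$, $f$ and $X$ as in the proof of Corollary~\ref{Co:flow}, now with complex
$\mu$ in the disc $|\mu|<\mu_0=\rho/(2nM)$. The Cauchy estimate gives
$|\mu DG|\le1/2$ in $U_{3\rho}$. Hence for $x\in U_{2\rho}$ the map
$y\mapsto x-\mu G(y)$ is a contraction of the closed ball of radius $\rho$ around
$x$, and its fixed point $f^{-1}(x)$ is analytic in $(x,\mu)$. Both $f$ and
$f^{-1}$ move points by less than $\rho/2n$. So the iterates $x_j$, $|j|\le n$,
are analytic for $x\in U_\rho$, and \eqref{Eq:Xmu} with $k|p_{nk}|\le1$ gives
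$|\mu X|\le2nM|\mu|<\rho$ in $U_\rho$.

Consequently, for $x\in D_0$ the function $h(\mu)=f(x)-\Phi^1_{\mu X}(x)$ is
analytic and bounded by $2\rho$ in the disc. By Corollary~\ref{Co:flow}, applied
to $f$ with real $\mu$, it vanishes to order at least $2n+1$ at the origin. The
Schwarz lemma gives $|h(\epsilon)|\le2\rho(|\epsilon|/\mu_0)^{2n+1}$, which is the
first claim. For the stated $n$ we have $|\epsilon|/\mu_0\le1/e$ and
$2n+1>\rho/(eM|\epsilon|)-1$, which proves the second.
\end{proof}

\end{document}
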